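\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\newcommand{\sys}{\operatorname{sys}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\Mg}{\mathcal{M}_g}
\newcommand{\HH}{\mathbb{H}}

\title{Interaction Strength and Systole on Compact Hyperbolic Surfaces: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The interaction strength $I(X)$ measures how often two closed geodesics of given lengths can cross on a compact hyperbolic surface $X$. Torkaman found its asymptotic behavior as the systole of $X$ tends to zero. We give a short proof of her theorem. The lower bound comes from the pigeonhole principle, and the upper bound from one elementary count in a cylinder, applied at two scales. The estimates are explicit, and the upper bound does not depend on the genus.
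\end{abstract}

\tableofcontents

\section{Introduction}

Many authors have compared the intersection numbers of curves on a surface with their lengths \cite{Bas,MM,EP,Tor,JP}. Write $\Mg$ for the moduli space of closed oriented hyperbolic surfaces of genus $g\geq 2$. In this paper, we give a short proof of the sharp comparison, due to Torkaman, that holds near infinity in $\Mg$.

\textbf{Intersection number.} A \emph{crossing} of two geodesics $\alpha,\beta$ on $X\in\Mg$, closed or not, is a pair of parameter values at which they meet transversally. The \emph{intersection number} $i(\alpha,\beta)$ is the number of crossings, so intersection points are counted with multiplicity. With $\ell$ denoting length, the \emph{interaction strength} of $X$ is
$$
I(X):=\sup_{\alpha,\beta}\frac{i(\alpha,\beta)}{\ell(\alpha)\ell(\beta)},
$$
where $\alpha$ and $\beta$ run over all closed geodesics, simple or not. We allow iterates, since passing to an iterate does not change the ratio. The \emph{systole} $\sys(X)$ is the least length of a closed geodesic.

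\textbf{Asymptotic behavior.} By Mumford's criterion \cite{Mum}, $X$ leaves every compact subset of $\Mg$ exactly when $\sys(X)\to0$. The theorem in question is the following.

\begin{Thm}[Torkaman {\cite[Thm.~1.1]{Tor}}]\label{thm: main}
Fix $g\geq2$. As $X\to\infty$ in $\Mg$,
$$
I(X)\sim\frac{1}{2\sys(X)\log(1/\sys(X))};
$$
that is, the quotient of the two sides converges to $1$.
\end{Thm}

It follows at once from the explicit estimate that we prove.

\begin{Thm}\label{thm: explicit}
Let $X\in\Mg$ have systole $s\leq 1/100$, and put $L=\log(1/s)$. Then
$$
\frac{L}{L+\log g+4}\;\leq\;2sL\cdot I(X)\;\leq\;\frac{L}{L-2\log L}+\frac{98}{L}.
$$
\end{Thm}

\textbf{Complements.} The upper bound in Theorem \ref{thm: explicit} does not involve $g$. Consequently the formula of Theorem \ref{thm: main} also holds for surfaces of varying genus, provided that $\log g=o(L)$.

The argument of \cite{Tor} gives two pieces of information beyond Theorem \ref{thm: main} that ours does not. For fixed genus, its upper bound has relative error $O(1/L)$ where ours has $O(\log L/L)$. It also shows that simple geodesics suffice for the lower bound.

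\textbf{Outline of the proof.} For the lower bound, an area comparison finds a nearby lift on each side of a given lift of a shortest closed geodesic. The three lifts bound nested half-planes, and two of these must be equivalent under a deck transformation. The axis of that transformation gives the second geodesic (\S\ref{sec: systole}).

For the upper bound, we observe that two geodesic arcs $a,b$ in a collar satisfy
\begin{equation}\label{equ: count}
i(a,b)\leq 1+\frac{\ell(a)+\ell(b)}{r}
\end{equation}
if they stay where the circumference of the collar is at least $r$ (\S\ref{sec: geometry}). Call a point thin if it lies in a collar at circumference less than $\delta$, and thick otherwise. Applied to arcs of bounded length, (\ref{equ: count}) shows that thick crossings contribute $O(1/\delta)$ to $I(X)$. A geodesic spends length at least $\log(1/\delta)$ on its way into the thin part, and as much on its way out. Together with (\ref{equ: count}) for $r=s$, this shows that thin crossings contribute at most $1/(2s\log(1/\delta))$. We then take $\delta=sL^2$ (\S\ref{sec: upper}).

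What makes the proof short is that the thick estimate is \emph{linear} in $1/\delta$. This lets us take $\delta$ so small that every arc reaching the thin part is, to first order, at least as long as an arc crossing the widest collar. All such arcs can then be treated alike. The usual quadratic estimate $O(1/\delta^2)$ would require $\delta\gg\sqrt{sL}$ and would lose a factor of $2$.

\textbf{Notes and references.} The closest work is the original proof \cite{Tor}. It starts from a Bers pants decomposition and sorts the arcs in each collar into two types. It then estimates their lengths by trigonometry in terms of winding numbers, and examines each pair of types in several ranges of the winding numbers. None of these steps is needed here. We keep from \cite{Tor} the plan of counting thin and thick crossings separately, and the use of area for the lower bound.

Massart and Muetzel \cite{MM} earlier found the order of magnitude of the analogous quantity for algebraic intersection numbers, and Jiang and Pan \cite{JP} determined its asymptotics. Summing over pairs of arcs in a collar, and treating the core geodesics separately, both appear in \cite{MM}. Erlandsson and Parlier \cite{EP} cut a geodesic into short segments that meet in disks or cylinders, as we do in Lemma \ref{lem: thick}. They also prove a quadratic estimate in the thick part, extending a result of Basmajian \cite{Bas}. Inequality (\ref{equ: count}) is a crude form of the winding number bounds in \cite{MM,EP,Tor}. We use no result of these papers: apart from basic facts on closed geodesics, the proof of Theorem \ref{thm: explicit} relies only on the collar theorem.

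\section{Hyperbolic geometry}\label{sec: geometry}

In this section, we recall the collar theorem and prove (\ref{equ: count}). From now on, $X=\HH/\Gamma$ is a surface in $\Mg$ with $s=\sys(X)\leq1$, and $L=\log(1/s)$. The injectivity radius at $p\in X$ is denoted by $\inj(p)$.

\textbf{Collars.} Consider a simple closed geodesic of length $l\leq2\sinh^{-1}(1)$. Its \emph{collar} is its closed $w$-neighborhood, where $\sinh(w)\sinh(l/2)=1$, and the geodesic is the \emph{core} of this collar. The collar theorem \cite[Thms.~4.1.1 and 4.1.6]{Bus} states the following.
\begin{itemize}
\item The collars are finite in number and pairwise disjoint.
\item Each collar is isometric to $[-w,w]\times\mathbb{R}/\mathbb{Z}$ with the metric $d\rho^2+(l\cosh\rho)^2dt^2$.
\item We have $\sinh\inj(p)=\sinh(l/2)\cosh\rho$ at a point $p=(\rho,t)$ of a collar, and $\sinh\inj(p)>1$ outside the collars. (In \cite{Bus} the formula is written in terms of $w-|\rho|$.)
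\end{itemize}
Each boundary circle of a collar has length
\begin{equation}\label{equ: boundary}
l\cosh w=l\coth(l/2)>2.
\end{equation}

\textbf{Circumference.} Define $c:X\to[s,1]$ by $c=\min(1,\,l\cosh\rho)$ on each collar and $c=1$ elsewhere. For all $p,q\in X$,
\begin{equation}\label{equ: c}
|\log c(p)-\log c(q)|\leq d(p,q)
\qquad\text{and}\qquad
\sinh\inj(p)\geq c(p)/2.
\end{equation}
The first inequality holds because $|(\log\cosh)'|\leq1$ and, by (\ref{equ: boundary}), $c=1$ near the boundary of each collar. The second follows from the collar theorem and $\sinh(l/2)\geq l/2$. Put
$$
U:=\{p\in X: c(p)<1\}.
$$
Every connected subset of $U$ lies in a single collar.

\begin{Lem}\label{lem: count}
Let $a,b$ be geodesic arcs in a collar, and suppose that $c\geq r>0$ along both. Then $i(a,b)\leq1+(\ell(a)+\ell(b))/r$.
\end{Lem}

\begin{proof}
The universal cover of the collar is a strip in $\HH$, with coordinates $(\rho,t)\in[-w,w]\times\mathbb{R}$ and deck group generated by $T(\rho,t)=(\rho,t+1)$. Choose lifts $\tilde a,\tilde b$. Each crossing of $a$ and $b$ is a crossing of $\tilde a$ and $T^n\tilde b$ for some integer $n$. Each $n$ accounts for at most one, since two geodesics in $\HH$ cross at most once.

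Along both arcs the length element is at least $r|dt|$. So the values of $t$ on $\tilde a$ and $\tilde b$ fill intervals $J_a$ and $J_b$ of lengths at most $\ell(a)/r$ and $\ell(b)/r$. If $\tilde a$ meets $T^n\tilde b$, then $n$ belongs to $\{t-t':t\in J_a,\ t'\in J_b\}$. This interval contains at most $1+(\ell(a)+\ell(b))/r$ integers.
\end{proof}

\section{Systole}\label{sec: systole}

In this section, we find a geodesic that crosses a shortest closed geodesic $\gamma$ often, relative to its length. Since $\gamma$ is simple, distinct lifts of $\gamma$ to $\HH$ are disjoint and have no common endpoint. Fix a lift $\lambda$ and a point $p\in\lambda$. The stabilizer of $\lambda$ in $\Gamma$ is generated by a translation of length $s$. Put
$$
R:=\sinh^{-1}(4\pi g/s),\qquad D:=2R+s.
$$

\begin{Lem}\label{lem: neighbor}
Let $H$ be either of the open half-planes bounded by $\lambda$. There is an $f\in\Gamma$ with $f\lambda\subset H$ and $d(p,fp)\leq D$.
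\end{Lem}

\begin{proof}
Let $Q$ be the set of points of $H$ at distance less than $R$ from $\lambda$ whose orthogonal projection to $\lambda$ is at distance less than $s/2$ from $p$. Its area is $s\sinh R=4\pi g$, which exceeds the area $4\pi(g-1)$ of $X$. Hence $Q$ contains distinct points $x$ and $y=fx$ with $f\in\Gamma$. Exchanging them if necessary, assume that $d(x,\lambda)\leq d(y,\lambda)$. All of $Q$ is within $R+s/2$ of $p$, so
$$
d(p,fp)\leq d(p,y)+d(x,p)\leq D.
$$
The projections of $x$ and $y$ to $\lambda$ are less than $s$ apart, so $f\lambda\neq\lambda$. Since $d(y,f\lambda)=d(x,\lambda)\leq d(y,\lambda)$, the line $\lambda$ cannot separate $y$ from $f\lambda$. Thus $f\lambda\subset H$.
\end{proof}

\textbf{Proof of Theorem \ref{thm: explicit}, the lower bound.} Let $f_0$ and $f_2$ be given by Lemma \ref{lem: neighbor} for the two sides of $\lambda$, and let $f_1$ be the identity. Of the three lines $\lambda_j=f_j\lambda$, the middle one separates the other two. They therefore bound nested half-planes $H_0\supset H_1\supset H_2$. The three half-planes $f_j^{-1}H_j$ are all bounded by $\lambda$, so two of them coincide, say those with indices $j<k$. Then $h=f_kf_j^{-1}$ maps $H_j$ onto $H_k$ and $f_jp$ to $f_kp$. The closed geodesic $\beta$ corresponding to $h$ has length
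$$
\ell(\beta)\leq d(f_jp,f_kp)\leq(k-j)D.
$$

On the circle at infinity, $h$ maps the closed arc bounding $H_k$ into itself, and $h^{-1}$ does the same for the closed arc bounding $\HH\setminus H_j$. So $h$ has a fixed point in each of these two disjoint arcs. The fixed points are interior to the arcs, because $\lambda_j$ and $h\lambda_j=\lambda_k$ have no common endpoint. Hence the axis of $h$ crosses $\lambda_j,\dots,\lambda_k$ in turn, and its segment from $\lambda_j$ to $\lambda_k$ is one period of $\beta$. It follows that $i(\gamma,\beta)\geq k-j$, and so
$$
I(X)\geq\frac{i(\gamma,\beta)}{\ell(\gamma)\ell(\beta)}\geq\frac1{sD}.
$$
Finally, $R\leq\log(8\pi g/s+1)\leq\log(26g/s)$, which gives $D\leq2(L+\log g+4)$. \qed

\section{Interaction strength in the thin and thick parts}\label{sec: upper}

In this section, we prove the upper bound. We first state an estimate with a free parameter and deduce the theorem from it; the proof of the estimate comes afterwards.

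\begin{Prop}\label{prop: delta}
For every $\delta\in(0,1/2]$,
$$
I(X)\leq\frac{1}{2s\log(1/\delta)}+\frac{49}{\delta}.
$$
\end{Prop}

\textbf{Proof of Theorem \ref{thm: explicit}, the upper bound.} Take $\delta=sL^2$, which is less than $1/2$ when $s\leq1/100$. Then $\log(1/\delta)=L-2\log L$, and it remains to multiply the inequality of Proposition \ref{prop: delta} by $2sL$. \qed

\medskip
Now fix $\delta\in(0,1/2]$ and put $W:=\log(1/\delta)$. For closed geodesics $\alpha$ and $\beta$, let $i_{\rm thick}(\alpha,\beta)$ count the crossings at points where $c\geq\delta$, and let $i_{\rm thin}(\alpha,\beta)$ count those where $c<\delta$.

\textbf{Thick part.} Here we apply Lemma \ref{lem: count} to short arcs.

\begin{Lem}\label{lem: thick}
If neither $\alpha$ nor $\beta$ is contained in $U$, then $i_{\rm thick}(\alpha,\beta)\leq49\,\ell(\alpha)\ell(\beta)/\delta$.
\end{Lem}

\begin{proof}
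The geodesic $\alpha$ passes through a point where $c=1$. There $\inj>1/4$ by (\ref{equ: c}), so $\ell(\alpha)>1/2$. We can therefore cut $\alpha$ into $\lceil5\ell(\alpha)\rceil\leq7\ell(\alpha)$ arcs of length at most $1/5$, and likewise $\beta$. It suffices to show that $i(a,b)\leq1/\delta$ whenever two such arcs $a,b$ share a point $p$ with $c(p)\geq\delta$.

Both arcs lie in the closed ball of radius $1/5$ about $p$. If $c(p)\geq1/2$, then $\inj(p)>1/5$ by (\ref{equ: c}), so the ball is an embedded hyperbolic disk and $i(a,b)\leq1$. If $c(p)<1/2$, then (\ref{equ: c}) and $e^{1/5}<5/4$ give $4\delta/5<c<1$ on the ball. The ball then lies in a collar, and Lemma \ref{lem: count} gives
\[
i(a,b)\leq1+\frac{2/5}{4\delta/5}=1+\frac1{2\delta}\leq\frac1\delta. \qedhere
\]
\end{proof}

\textbf{Thin part.} Here we apply Lemma \ref{lem: count} to entire passages through the thin part.

\begin{Lem}\label{lem: thin}
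If neither $\alpha$ nor $\beta$ is contained in $U$, then $i_{\rm thin}(\alpha,\beta)\leq\ell(\alpha)\ell(\beta)/(2sW)$.
\end{Lem}

\begin{proof}
Consider the maximal open subarcs of $\alpha$ that lie in $U$ and reach the set $\{c<\delta\}$. They have disjoint parameter intervals, each lies in one collar, and $c=1$ at their endpoints. In each of them, let $a$ be the subarc from the first entry into $\{c<\delta\}$ to the last exit from it. Since $c=\delta$ at the endpoints of $a$, the parts before and after $a$ each have length at least $W$, by (\ref{equ: c}). Define subarcs $b$ of $\beta$ in the same way. Then
\begin{equation}\label{equ: lengths}
\sum_a(\ell(a)+2W)\leq\ell(\alpha),\qquad\sum_b(\ell(b)+2W)\leq\ell(\beta).
\end{equation}

Every thin crossing is a crossing of some pair $a,b$, and arcs in different collars do not cross. By Lemma \ref{lem: count} with $r=s$, every pair satisfies
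$$
i(a,b)\leq1+\frac{\ell(a)+\ell(b)}{s}\leq\frac{(\ell(a)+2W)(\ell(b)+2W)}{2sW}.
$$
For the second inequality, expand the product and use $2W\geq2\log2>s$. Summing over all pairs and applying (\ref{equ: lengths}) proves the lemma.
\end{proof}

\textbf{Proof of Proposition \ref{prop: delta}.} Let $\alpha,\beta$ be closed geodesics. If neither is contained in $U$, we add the estimates of Lemmas \ref{lem: thick} and \ref{lem: thin}.

Otherwise, by symmetry, suppose that $\alpha\subset U$. The only closed geodesics in a collar are the iterates of its core, so we may assume that $\alpha$ is a core of length $l\in[s,1)$. Successive crossings with $\alpha$ are at least $2w$ apart along $\beta$. Indeed, a shorter arc between two crossings would stay in the collar, and its lift to the strip would cross the central geodesic twice. By (\ref{equ: boundary}) we have $w>\log(2/l)$, and hence
$$
\frac{i(\alpha,\beta)}{\ell(\alpha)\ell(\beta)}\leq\frac1{2lw}\leq\frac1{2l\log(2/l)}.
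$$
The last expression is at most $1/(2sW)$ if $l\leq\delta$, and at most $1/\delta$ if $\delta<l<1$. \qed

\end{document}
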